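# Convergent corrections of every order to the Thomas–Fermi approximation without a gradient expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct orbital-free approximations $n^{(q)}$, $q=1,2,\dots$, to the density of fermions in one, two and three dimensions. Each is a finite sum of Bessel-kernel integrals over values of the potential energy. It contains no derivatives of the potential, is exact for a constant force, and is the functional derivative of an explicit energy. For smooth potentials and after averaging over the chemical potential, we prove an error bound that is uniform across the turning surface. The relative error is $O(\hbar^{2q+2})$ for a fixed averaging width and $O(\hbar^{2q/3})$ on the Airy scale. The best Suzuki–Trotter density of Chau, Hue, Trappe and Englert attains only the rates for $q=1$. We also prove that the hierarchy converges at fixed $\hbar$ and zero temperature, even for discontinuous potentials: the energy for every chemical potential, and the density in a mean-square sense.

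## 1. Introduction

In the density-potential form of density-functional theory [1], orbitals can be avoided if one has a good explicit approximation to the map from the effective potential energy to the density. The Thomas–Fermi (TF) approximation is the simplest one. Its gradient corrections form an asymptotic series that fails near the turning surface, where the classically allowed region ends. Airy averaging repairs this failure at the level of the leading correction [2]. The uniform approximation of Ribeiro *et al.* [3] is very accurate but restricted to one dimension.

Chau, Hue, Trappe and Englert [4] obtained nonlocal densities in any dimension from Suzuki–Trotter factorizations of the evolution operator. Their best density, $n_7|_{\epsilon\to0}$ or $n_7$ for short, rests on a fourth-order factorization that is also found in [5]. It is exact for a constant force and contains the leading gradient correction. The later developments of the method [6,7] do not exceed this order, and neither they nor [4] give an error bound or a convergence proof. Longer products of the same kind do not help, since positive coefficients rule out sixth order [8].

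Here we reach every order. We discretize a closed path with $M$ equally weighted points, or beads, and multiply the mass by $1-M^{-2}$. This makes every discretization exact for a constant force. Each semiclassical coefficient then turns out to be a polynomial of low degree in $1/(M^2-1)$, so that a few values of $M$ determine it exactly.

Several ingredients are known. Discretized propagators were used in density-functional theory by Harris and Pratt [9], and Yang [10] wrote the density as a Bessel-kernel integral over a discretized path with the true mass. Extrapolation in the number of steps is the basis of multi-product expansions [11]. Derivative-free propagators have been designed by matching moments of Brownian paths [12] and by fitting the springs of a ring polymer [13]. To our knowledge, the new elements are the rescaled hierarchy, the degree bound that makes it work, its uniform error estimate, and the proof of convergence at zero temperature. That proof also covers the equal-weight discretization with the true mass.

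## 2. Single-particle density and evolution operator

Let $H=\frac12\mathbf P^2+V(\mathbf R)$ in $D\le3$ dimensions, with unit mass. We assume that $V$ is measurable, locally bounded and confining,

$$V(\mathbf r)\ge c_0|\mathbf r|^{\gamma}-C_0\qquad(c_0,\gamma>0).\tag{1}$$

For spin-$\frac12$ fermions with chemical potential $\mu$, the density and the single-particle energy are

$$n(\mathbf r;\mu)=2\langle\mathbf r|\eta(\mu-H)|\mathbf r\rangle,\qquad E_1=-2\operatorname{tr}[\mu-H]_+ ,$$

where $\eta$ is the step function and $[x]_+=x\eta(x)$. The self-consistent equations of [1,4] use the relation $n=\delta E_1/\delta V$.

Both quantities are determined by $K(\beta;\mathbf r)=\langle\mathbf r|\mathrm e^{-\beta H}|\mathbf r\rangle$. For $\operatorname{Re}\beta>0$,

$$\int d\mu\,\mathrm e^{-\beta\mu}\,n=\frac{2K}{\beta},\qquad \int d\mu\,\mathrm e^{-\beta\mu}E_1=-\frac2{\beta^2}\int(d\mathbf r)\,K .\tag{2}$$

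The evolution operator corresponds to $\beta=it/\hbar$. We write $K=(2\pi\hbar^2\beta)^{-D/2}A$. For $\beta>0$ the Feynman–Kac formula reads

$$A=\Big\langle\exp\Big(-\beta\int_0^1ds\,V\big(\mathbf r+\mathbf x(s)\big)\Big)\Big\rangle ,\tag{3}$$

where each component of the Brownian bridge $\mathbf x$ has covariance $\hbar^2\beta\,g(s,s')$, with $g(s,s')=\min(s,s')-ss'$.

We shall also use averages over the chemical potential,

$$n_\sigma(\mathbf r;\mu)=\int dx\,\theta(x)\,n(\mathbf r;\mu-\sigma x),\tag{4}$$

where $\theta$ is a Schwartz function with unit integral. For $\theta(x)=1/[4\cosh^2(x/2)]$, this is the Fermi–Dirac density at $k_{\rm B}T=\sigma$.

## 3. Hierarchy of ring approximations—to all orders

Table 1 summarizes the properties established in this section and the next.

**Table 1.** Comparison with $n_7$ of [4]. The errors are relative to $(\sigma/\hbar^2)^{D/2}$. Those listed for $n_7$ are its actual errors for the harmonic oscillator.

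| | $n_7$ | $n^{(1)}$ | $n^{(q)}$ |
|---|---|---|---|
| Exact for constant force | yes | yes | yes |
| Free of derivatives of $V$ | no | yes | yes |
| Functional derivative of an energy | no | yes | yes |
| Error for fixed $\sigma$ | $\hbar^4$ | $\hbar^4$ | $\hbar^{2q+2}$ |
| Error for $\sigma=\hbar^{2/3}$ | $\hbar^{2/3}$ | $\hbar^{2/3}$ | $\hbar^{2q/3}$ |

### 3.1. Recovering the constant-force propagator—$M$ beads

For an integer $M\ge2$, put

$$y=\frac1{M^2-1},\qquad \lambda=1+y=\frac1{1-M^{-2}},$$

and define

$$K_M=\lambda^{D/2}\langle\mathbf r|S^M|\mathbf r\rangle,\qquad S=\mathrm e^{-\beta V/2M}\,\mathrm e^{-\beta\lambda\mathbf P^2/2M}\,\mathrm e^{-\beta V/2M}.\tag{5}$$

Explicitly,

$$K_M=\frac{N_M}{(2\pi\hbar^2\beta)^{\nu}}\int(d\mathbf r_1)\cdots(d\mathbf r_{M-1})\,\exp\Big(-\frac{a^2}{2\hbar^2\beta}-\beta\bar V\Big),\tag{6}$$

where $\mathbf r_0=\mathbf r_M=\mathbf r$, $\nu=MD/2$, $N_M=M^{D/2}(M-1/M)^{(M-1)D/2}$, and

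$$a^2=\Big(M-\frac1M\Big)\sum_{j=0}^{M-1}(\mathbf r_{j+1}-\mathbf r_j)^2,\qquad \bar V=\frac1M\sum_{j=0}^{M-1}V(\mathbf r_j).$$

Equivalently, $K_M=(2\pi\hbar^2\beta)^{-D/2}A_M$ with

$$A_M=\Big\langle\exp\Big(-\frac\beta M\sum_{j=0}^{M-1}V\big(\mathbf r+\sqrt\lambda\,\mathbf x(j/M)\big)\Big)\Big\rangle .\tag{7}$$

For linear $V$, the exponents in (3) and (7) are Gaussian variables with the same mean. Their variances agree as well, because

$$\frac{\lambda}{M^2}\sum_{j,l}g\Big(\frac jM,\frac lM\Big)=\lambda\,\frac{1-M^{-2}}{12}=\frac1{12}=\int_0^1\!\!\int_0^1 ds\,ds'\,g(s,s').$$

Hence $K_M=K$ for a constant force, for every $M\ge2$.

### 3.2. Beyond the leading correction—extrapolation

For smooth $V$, Taylor expansion and Wick's theorem turn (3) into the Wigner–Kirkwood series in its graph form [14],

$$A\sim\sum_\Gamma\frac{(-\beta)^v(\hbar^2\beta)^e}{|\mathrm{Aut}\,\Gamma|}\,I(\Gamma)\,\Gamma[V](\mathbf r),\qquad I(\Gamma)=\int_{[0,1]^v}d^vs\prod_{\text{edges }ii'}g(s_i,s_{i'}).\tag{8}$$

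Here $\Gamma$ is a graph with $v$ vertices and $e$ edges; loops and multiple edges are allowed. The expression $\Gamma[V]$ has a factor $V$ for each vertex and a contracted pair of gradients for each edge. The connected graphs give $\ln A$. The series for $A_M$ is the same, with $I$ replaced by

$$I_M(\Gamma)=\frac{\lambda^e}{M^v}\sum_{j_1,\dots,j_v=0}^{M-1}\ \prod_{\text{edges }ii'}g\Big(\frac{j_i}M,\frac{j_{i'}}M\Big).$$

**Lemma.** *Let $\Gamma$ have $\kappa\ge1$ components and no isolated vertices. Then $I_M(\Gamma)$ is a polynomial in $y$ of degree at most $e-\kappa$, and its value at $y=0$ is $I(\Gamma)$.*

The proof is in appendix A. Now choose distinct integers $M_1,\dots,M_q\ge2$, with corresponding values $y_j$, and set

$$K^{(q)}=\sum_{j=1}^qc_jK_{M_j},\qquad c_j=\prod_{l\ne j}\frac{M_j^2-1}{M_j^2-M_l^2}.\tag{9}$$

The $c_j$ are the Lagrange weights for extrapolating from $y_1,\dots,y_q$ to $y=0$. They sum to one, so $K^{(q)}$ is exact for a constant force. By the lemma, they reproduce every graph with at most $q$ edges, and therefore the whole Wigner–Kirkwood series through $\hbar^{2q}$. The barrier of [8] concerns single operator products and does not apply to (9).

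### 3.3. Approximate densities

Let $k=\hbar^{-1}[2(\mu-\bar V)]_+^{1/2}$. The standard Laplace transform

$$\int d\mu\,\mathrm e^{-\beta\mu}\Big(\frac k{2\pi a}\Big)^{\nu}\mathrm J_\nu(ak)=\frac{\mathrm e^{-a^2/2\hbar^2\beta-\beta\bar V}}{\beta\,(2\pi\hbar^2\beta)^\nu}$$

shows that the density and energy belonging to $K_M$ through (2) are

$$\rho_M(\mathbf r)=2N_M\int(d\mathbf r_1)\cdots(d\mathbf r_{M-1})\Big(\frac k{2\pi a}\Big)^{\nu}\mathrm J_\nu(ak),\tag{10}$$

$$\mathcal E_M=-4\pi\hbar^2N_M\int(d\mathbf r_0)\cdots(d\mathbf r_{M-1})\Big(\frac k{2\pi a}\Big)^{\nu+1}\mathrm J_{\nu+1}(ak).\tag{11}$$

The integrands are bounded, and by (1) they vanish outside a bounded region. Our hierarchy is

$$n^{(q)}=\sum_{j=1}^qc_j\,\rho_{M_j},\qquad E_1^{(q)}=\sum_{j=1}^qc_j\,\mathcal E_{M_j}.\tag{12}$$

In (11), $V$ enters only through $\mu-\bar V$, and the integrand is invariant under cyclic shifts of the beads. The identity $(z^{\nu+1}\mathrm J_{\nu+1})'=z^{\nu+1}\mathrm J_\nu$ therefore gives

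$$n^{(q)}=\frac{\delta E_1^{(q)}}{\delta V},\qquad \int(d\mathbf r)\,n^{(q)}=-\frac{\partial E_1^{(q)}}{\partial\mu}.$$

The density $n_7$ is not a functional derivative. If $V$ is constant near two distinct points $\mathbf r$ and $\mathbf r'$, its response $\delta K_7(\mathbf r)/\delta V(\mathbf r')$ is a symmetric function times $\mathrm e^{-\beta[V(\mathbf r)+2V(\mathbf r')]/3}$. This is not symmetric in the two points, whereas a second derivative must be.

The cheapest choice is $M_j=j+1$, for which the largest integral in $n^{(q)}$ has dimension $qD$. The first member is

$$n^{(1)}(\mathbf r)=2\int(d\mathbf u)\Big(\frac k{2\pi u}\Big)^D\mathrm J_D\big(\sqrt3\,uk\big),\qquad k=\frac1\hbar\big[2\mu-V(\mathbf r)-V(\mathbf r+\mathbf u)\big]_+^{1/2}.$$

It has the order of $n_7$ without the gradient and without the Airy integration. The second member, $n^{(2)}=\frac15(8\rho_3-3\rho_2)$, is correct through $\hbar^4$.

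### 3.4. A uniform error bound

**Theorem 1.** *Let $V$ be smooth and obey (1), with all derivatives of order two and higher bounded. Fix $\theta$ and $M_1,\dots,M_q$, and let $\mathbf r$ and $\mu$ range over bounded sets. There is a constant $C$ such that, for $0<\hbar\le1$ and $\hbar^{4/5}\le\sigma\le1$,*

$$\big|n^{(q)}_\sigma(\mathbf r;\mu)-n_\sigma(\mathbf r;\mu)\big|\le C\Big(\frac\sigma{\hbar^2}\Big)^{D/2}\left[\frac{\hbar^{2q+2}}{\sigma^{2q+3}}+\Big(\frac{\hbar^4}{\sigma^5}\Big)^{q}\right].\tag{13}$$

The proof is in appendix B. The bound holds in the allowed and forbidden regions, on the turning surface, and at stationary points of $V$.

The prefactor in (13) is the scale of the density within an energy $\sigma$ of the turning surface. The bracket is $O(\hbar^{2q+2})$ for fixed $\sigma$. It is $O(\hbar^{2q/3})$ for $\sigma=\hbar^{2/3}$, the energy scale of the Airy layer. For $\sigma=\hbar^\alpha$ with any $0\le\alpha<\frac45$, every power of $\hbar$ is reached by taking $q$ large enough.

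Some averaging is unavoidable. For the isotropic oscillator, the exact particle number jumps by an amount of order $\hbar^{1-D}$ whenever $\mu$ crosses a level, whereas (10) is continuous in $\mu$.

### 3.5. Convergence at zero temperature

A suitably resummed truncation of (8) could match the order in (13), but it would need up to $2q$ derivatives of $V$. The hierarchy (12) needs none, and it converges.

**Theorem 2.** *Let $V$ be measurable and locally bounded and obey (1). Fix $\hbar$ and take $M_j=2^j$. The following hold as $q\to\infty$, for every $b>0$.*

*(a) The zero-temperature energy converges for every $\mu$:*

$$\sup_\mu\ \mathrm e^{-b\mu}\big|E_1^{(q)}-E_1\big|\to0 .$$

*(b) The zero-temperature density converges in mean square over $\mu$ when tested against bounded functions:*

$$\sup_{|\phi|\le1}\int d\mu\,\mathrm e^{-2b\mu}\,\Big|\int(d\mathbf r)\,\phi(\mathbf r)\big[n^{(q)}-n\big](\mathbf r;\mu)\Big|^2\to0 .$$

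*(c) For the Fermi–Dirac average at any $\sigma>0$ and any $\mu$, $\int(d\mathbf r)\,|n_\sigma^{(q)}-n_\sigma|\to0$.*

The proof is in appendix C. Theorem 1 also applies to $M_j=2^j$, so this one sequence is both convergent and of increasing semiclassical order.

## 4. Examples

The oscillator $V=\frac12\omega^2r^2$, used as a benchmark in [4], allows an analytical comparison. Put $z=\omega t$. The exact amplitude is

$$A=\Big(\frac z{\sin z}\Big)^{D/2}\exp\Big(-\frac{ir^2}{\hbar t}\,z\tan\frac z2\Big).$$

The factorization behind $n_7$ is

$$U_7=\mathrm e^{-itV/6\hbar}\,\mathrm e^{-it\mathbf P^2/4\hbar}\,\mathrm e^{-\frac{it}\hbar\left(\frac23V-\frac{t^2}{72}(\nabla V)^2\right)}\,\mathrm e^{-it\mathbf P^2/4\hbar}\,\mathrm e^{-itV/6\hbar},$$

and one Gaussian integration gives

$$A_7=\Big(1-\frac{z^2}{12}\Big)^{-D}\exp\left(\frac{ir^2}{\hbar t}\Big[2-\frac{z^2}6-2\Big(1-\frac{z^2}{12}\Big)^{-2}\Big]\right).$$

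Therefore

$$\ln\frac{A_7}A=\frac{D\omega^4t^4}{1440}-\frac{i\omega^6r^2t^5}{2160\,\hbar}+O\Big(t^6+\frac{|t|^7}\hbar\Big).\tag{14}$$

Take $\hat\theta(s)=\int dx\,\theta(x)\mathrm e^{-isx}$ of compact support. The error of the averaged density is then

$$\int\frac{dt}{\pi it}\,\hat\theta\Big(\frac{\sigma t}\hbar\Big)\,\mathrm e^{i\mu t/\hbar}\,\frac{A_7-A}{(2\pi i\hbar t)^{D/2}} .$$

Substitute $t=\hbar s/\sigma$. By (14), the leading term is $\hbar^{4-D}$ for $\sigma=1$, and $\hbar^{-2D/3+2/3}$ for $\sigma=\hbar^{2/3}$ and $r\neq0$. In each case it is multiplied by a function of $(\mu-V(\mathbf r))/\sigma$. This function is the Fourier transform of a nonzero function of compact support, so it has only isolated zeros. Thus $n_7$ has exactly the rates listed in table 1, and every $n^{(q)}$ with $q\ge2$ is of strictly higher order.

For $M$ beads, the double edge has $I_M=(2+9y)/180$ and the path with two edges has $I_M=(1+2y)/120$. Hence

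$$\ln\frac{A_M}A=y\Big[\frac{D\omega^4t^4}{80}-\frac{i\omega^6r^2t^5}{120\,\hbar}\Big]+O\Big(t^6+\frac{|t|^7}\hbar\Big).$$

The leading error is $18y$ times that in (14). The simplicity of $n^{(1)}$ therefore costs a factor of six in the error constant, and $n^{(2)}$ cancels this term.

The exponent $2q/3$ is sharp. For $t=\hbar^{1/3}s$, the term of order $\hbar^{2q/3}$ in $\sum_jc_jA_{M_j}-A$ is a phase factor times a polynomial in $s$. Its highest term comes from $q$ disjoint two-edge paths and equals

$$\frac1{q!}\Big(-\frac{i\omega^6r^2s^5}{120}\Big)^q\sum_jc_jy_j^q .$$

This is nonzero for $r\ne0$, because $\sum_jc_jy_j^q=(-1)^{q-1}y_1\cdots y_q$.

## 5. Summary and outlook

Rescaling the mass and extrapolating in the bead number gives variational, derivative-free densities of every semiclassical order. Their error bound is uniform across the turning surface, and the hierarchy converges to the exact theory.

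The results have limits. Theorem 1 says nothing about widths below $\hbar^{4/5}$, so it does not supersede the unaveraged one-dimensional formula of [3]. Theorem 2 gives no rate, and at zero temperature it does not assert pointwise convergence of the density. Coulomb singularities are excluded. Like $n_7$, the densities are not guaranteed to be positive. The dimension of the integrals grows with $q$, and we have made no numerical tests. The natural next step is to use $n^{(1)}$ and $n^{(2)}$ in self-consistent calculations.

## Appendix A. Proof of the lemma

Since $I_M$ is multiplicative over components, we may take $\Gamma$ connected with $e\ge1$. Let $h=1/M$ and $\Sigma=\lambda^{-e}I_M(\Gamma)$. The sum $\Sigma$ is also defined for $M=1$.

*The sum is a polynomial in $h^2$.* The summand vanishes whenever some $s_i=j_i/M$ equals 0 or 1, so $\Sigma$ is an iterated trapezoidal sum. Call a function on the grid *regular* if, on each sector $0\le s_{\pi(1)}\le\dots\le s_{\pi(v)}\le1$, it agrees with an $M$-independent polynomial in the $s_i$ and $h^2$. The summand is regular.

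Apply the trapezoidal rule in one variable. The other variables cut $[0,1]$ at grid points into intervals on which the summand is a polynomial. On each interval the Euler–Maclaurin formula terminates and contains only even powers of $h$. The result is again regular.

After $v$ steps we have $\Sigma=p(h^2)$ for a polynomial $p$ and all $M\ge1$. Convergence of Riemann sums gives $p(0)=I(\Gamma)$, and the case $M=1$ gives $p(1)=0$.

*Its degree in $h$ is at most $2e$.* Expand the product of the factors $\min(s_i,s_{i'})-s_is_{i'}$. Each term selects the minimum on some set $F$ of edges, and its sum factorizes over the components of the graph with edge set $F$.

Consider a component with $v'$ vertices, $f\ge v'-1$ edges of $F$, and $d$ further factors $s_i$. It contributes $h^{v'+f+d}$ times a sum over $\{0,\dots,M-1\}^{v'}$. Split this sum according to the ordering of the indices, including ties. Each piece is an iterated sum of a monomial of degree $f+d$ over $0\le j_1<\dots<j_l<M$, with $1\le l\le v'$. It is thus a polynomial in $M$ of degree at most $v'+f+d$ that vanishes at $M=0$.

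The component therefore contributes a polynomial in $h$ of degree at most $v'+f+d-1\le2f+d$. Summed over components, these degrees give $2|F|+2(e-|F|)=2e$.

*Conclusion.* Write $p(x)=\sum_{l\le e}p_lx^l$. Since $h^2=y/(1+y)$,

$$I_M(\Gamma)=\sum_{l\le e}p_l\,y^l(1+y)^{e-l}.$$

The coefficient of $y^e$ is $p(1)=0$, and the value at $y=0$ is $p(0)=I(\Gamma)$. ∎

## Appendix B. Derivation of the error bound

Put $\beta=it/\hbar$ and $w=\hbar t$. All estimates are uniform for $0<\hbar\le1$ and bounded $\mathbf r$.

### B.1. Short-time form of the amplitudes

We use stationary phase in the following form. Let a real phase $\varphi$ on $\mathbb R^d$ have Hessian at least $c>0$ and bounded derivatives of all orders from two on. Let $f$ be bounded with all its derivatives. Then

$$(2\pi iw)^{-d/2}\int dx\,\mathrm e^{i\varphi/w}f=\mathrm e^{i\varphi(x_c)/w}\Big[\sum_{\ell<L}w^\ell f_\ell+O(|w|^L)\Big].$$

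Here $x_c$ is the unique critical point, and the $f_\ell$ depend smoothly on parameters. Near $x_c$ this is [15, section 7.7]. The remaining region contributes $O(|w|^\infty)$ by integration by parts, since $|\nabla\varphi|\ge c|x-x_c|$.

We claim that, for some $\delta\le1$, each of $A,A_{M_1},\dots,A_{M_q}$ has the form

$$\mathrm e^{i\Phi(t)/\hbar}\Big[\sum_{\ell<L}w^\ell\alpha_\ell(t)+O(|w|^L)\Big],\qquad0<|t|\le\delta,\tag{B1}$$

for every $L$. The functions $\Phi$ and $\alpha_\ell$ are smooth on $[-\delta,\delta]$ and independent of $\hbar$, with $\Phi$ real and $\alpha_0(0)=1$.

For $A_M$, apply stationary phase to (6) with $\varphi=\frac12a^2-t^2\bar V$. The Hessian is uniformly positive for small $t$, and the critical value is $O(t^2)$.

For $A$, we use Fujiwara's results [16], which hold for small $|t|$ when $V$ has bounded derivatives from second order on:

1. The classical action is $\mathcal S=(\mathbf r-\mathbf r')^2/2t+t\,\Omega$, where $\Omega$ has bounded spatial derivatives from second order on.
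2. The propagator has the kernel $(2\pi iw)^{-D/2}\mathrm e^{i\mathcal S/\hbar}f$, where $f$ and all its spatial derivatives are uniformly bounded.
3. If $f$ is replaced by the first $L$ terms of the WKB series, the kernel has the correct initial value. It solves the Schrödinger equation up to a kernel of the same form whose amplitude is $O(|w|^{L+1})$, with all spatial derivatives.

By Duhamel's formula, the WKB error is $1/\hbar$ times an integral over intermediate times $t'$ of a composition of two such kernels. Stationary phase in the intermediate point, with small parameter $\hbar t'(t-t')/t$, bounds the composition by $C|w|^{-D/2}|w|^{L+1}$. The error in $A$ is therefore $O(t^2|w|^L)$.

Rescaled to unit duration, the classical path obeys $\ddot{\mathbf x}=-t^2\nabla V$ and depends smoothly on $t^2$. So $\Omega$ is smooth in $t$, and the transport equations make the $\ell$th WKB term $w^\ell$ times a smooth function. This proves (B1).

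At fixed $\hbar$, (B1) has a Taylor series in $t$, and this series is the graph series. For $A_M$, this follows by treating $\mathrm e^{-it\bar V/\hbar}$ as the amplitude of a Gaussian integral. For $A$, note that the Schrödinger equation has only one formal solution of the form "free kernel times a power series in $t$ with smooth coefficients and leading term 1". Both the WKB series and the heat-kernel series, whose diagonal is (8), are such solutions.

### B.2. The error of the amplitude

We show that, for $0<|t|\le\delta$,

$$\Big|\sum_jc_jA_{M_j}-A\Big|\le C\Big[\hbar^q|t|^{q+2}+\frac{|t|^{2q+3}}\hbar+\Big|\frac{t^5}\hbar\Big|^q\Big].\tag{B2}$$

Let $\zeta=t^5/\hbar$. All amplitudes are bounded by (B1), so we may assume $|\zeta|\le1$.

A graph contributes a multiple of $t^{e+v}\hbar^{e-v}$. Comparing the terms proportional to $1/\hbar$ in the logarithm of (B1) shows that the Taylor series of $\Phi$ comes from the trees. The trees with one and two vertices do not depend on $M$. Hence, for each amplitude,

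$$\Phi=-tV-\tfrac1{24}t^3(\nabla V)^2+t^5\psi(t)$$

with $\psi$ smooth.

Remove the common phase given by the first two terms, and call the remaining factor $B$ or $B_M$. Its series consists of the graphs that have no isolated vertex and no component that is a single edge between two vertices.

Put $L=7q$. Up to $O(|w|^L)$, each remaining factor equals $\mathrm e^{i\zeta\psi(t)}\sum_{\ell<L}w^\ell\alpha_\ell(t)$. This is a smooth function of $(\zeta,t,w)$ on a compact set. Expand it by Taylor's theorem to total order $L$, and retain the monomials $\zeta^jt^lw^\ell$ with $5j+l+\ell<L$.

Every discarded monomial has $j\ge q$ or $l+\ell\ge2q+3$. So the total error is $O(|\zeta|^q+|t|^{2q+3})$, which (B2) allows. At fixed $\hbar$, the retained terms form the Taylor polynomial in $t$ of degree below $L$. They are therefore the sum over graphs with $e+v<L$.

By the lemma, all graphs with $e-\kappa<q$ cancel in $\sum_jc_jB_{M_j}-B$. Take one of the finitely many surviving graphs, and let its components have $d_i+1$ edges, so that $\sum_id_i\ge q$. A component has between $1$ and $d_i+2$ vertices, and its monomial is $w^{e}(t/\hbar)^{v}$.

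- If $|t|\le\hbar$, each component is at most $t^2|w|^{d_i}$ in modulus. The product is at most $\hbar^q|t|^{q+2}$.
- If $|t|\ge\hbar$, a component with $d_i=0$ is a single loop and gives $t^2\le1$. Any other component gives at most $(|t|^3/\hbar)\,t^{2d_i}$. The product is at most $|t|^{2q+3}/\hbar$ when $|t|^3\le\hbar$, and at most $|\zeta|^q$ otherwise.

This proves (B2).

### B.3. The error of the density

Let $\Delta(\mu)=n^{(q)}-n$. It vanishes for $\mu<\inf V$ and is bounded by a polynomial in $|\mu|$ and $1/\hbar$. For $\rho_M$ this follows from (1) and the boundedness of $z^{-\nu}\mathrm J_\nu(z)$. For $n$ it follows from $n\le2\mathrm e^{\beta(\mu-\inf V)}(2\pi\hbar^2\beta)^{-D/2}$ with $\beta=1/(1+|\mu|)$.

On $0<|t|<\delta$, the distribution $\hat\Delta(t)=\int d\mu\,\mathrm e^{-i\mu t/\hbar}\Delta$ equals

$$G(t)=\frac{2\hbar}{it}\,(2\pi i\hbar t)^{-D/2}\Big(\sum_jc_jA_{M_j}-A\Big).$$

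For $\rho_M$, one sees this by cutting off the bead integrals and then removing the cutoff. For $n$, one replaces $|\mathbf r\rangle$ by mollifiers and uses the continuity of the short-time kernel. The polynomial bounds justify both limits.

By (B2), $G$ is integrable at $t=0$. Choose a smooth cutoff $\chi$, supported in $(-\delta,\delta)$ and equal to 1 near 0. Then $\chi\hat\Delta-\chi G$ is supported at $t=0$, so its inverse transform is a polynomial in $\mu$. Both inverse transforms tend to zero as $\mu\to-\infty$: the first because of the support of $\Delta$, the second by the Riemann–Lebesgue lemma. Hence $\chi\hat\Delta=\chi G$.

The average (4) multiplies $\hat\Delta$ by $\hat\theta(\sigma t/\hbar)$. Since $\sigma/\hbar\ge\hbar^{-1/5}$, every Schwartz seminorm of $(1-\chi)\,\hat\theta(\sigma t/\hbar)$ is $O(\hbar^\infty)$. By the polynomial bound on $\Delta$, this part contributes $O(\hbar^\infty)$ for bounded $\mu$.

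The remaining part is at most

$$\frac1{2\pi\hbar}\int dt\,\big|\chi(t)\,\hat\theta(\sigma t/\hbar)\,G(t)\big| .$$

Insert (B2) and substitute $t=\hbar s/\sigma$. The integrals over $s$ converge because $q+2>D/2$, and we obtain

$$C\Big(\frac\sigma{\hbar^2}\Big)^{D/2}\Big[\frac{\hbar^{2q+2}}{\sigma^{q+2}}+\frac{\hbar^{2q+2}}{\sigma^{2q+3}}+\Big(\frac{\hbar^4}{\sigma^5}\Big)^q\Big].$$

For $\sigma\le1$ the second term dominates the first, which proves (13). ∎

## Appendix C. Derivation of the convergence statements

Write $\beta=b+i\tau$ with $b>0$, and let $\|\cdot\|$ be the $L^1$ norm in $\mathbf r$.

*A bound uniform in $M$ and $\tau$.* Let $X=\mathrm e^{-bV/2M}\mathrm e^{-b\lambda\mathbf P^2/4M}$. Then $S=W_1XW_2X^\dagger W_1$ with unitary $W_1$ and $W_2$. By Hölder's inequality for Schatten norms,

$$|\operatorname{tr}\phi S^M|\le\operatorname{tr}|X|^{2M}\qquad\text{for }|\phi|\le1 .$$

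The Kato–Seiler–Simon inequality [17, theorem 4.1] states that

$$\operatorname{tr}|f_1(\mathbf R)f_2(\mathbf P)|^p\le(2\pi\hbar)^{-D}\int|f_1|^p\int|f_2|^p\qquad(p\ge2).$$

Taking $p=2M$, and using the factor $\lambda^{D/2}$ in (5), we get

$$\|K_M(b+i\tau)\|\le(2\pi\hbar^2b)^{-D/2}\int(d\mathbf r)\,\mathrm e^{-bV}.\tag{C1}$$

*Convergence for real $\beta=b$.* Fix a continuous path $\mathbf x(s)$. Translations act continuously on $L^1_{\rm loc}$, so the sum in (7) converges to the integral in (3) in $L^1_{\rm loc}(d\mathbf r)$. The exponentials converge in the same sense, because $V$ is bounded below.

By Jensen's inequality, each exponential is at most an average of translates of $\mathrm e^{-bV}$, with shifts bounded uniformly in $M$. The tails in $\mathbf r$ are thus uniformly small, and the exponentials converge in $L^1$. Their norms are at most $\int\mathrm e^{-bV}$. Dominated convergence in the path average gives $\|K_M(b)-K(b)\|\to0$.

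*Convergence for complex $\beta$.* The $K_M$ are analytic $L^1$-valued functions on $\operatorname{Re}\beta>0$. They are locally uniformly bounded by (C1) and converge on the positive axis. By Vitali's theorem for Banach-valued functions [18, theorem 3.14.1], they converge to $K$ on the whole half-plane. In particular, $K$ also obeys (C1).

*The weights.* Let $M_j=2^j$. A factor of $c_j$ in (9) has modulus at most $(1-4^{l-j})^{-1}$ for $l<j$, and at most $\frac13$ for $l>j$. Since $\prod_{l\ge1}(1-4^{-l})\ge\frac23$, it follows that $|c_j|\le\frac32\,3^{j-q}$. Hence

$$\varepsilon_q(\tau):=\|K^{(q)}-K\|\le\frac32\sum_{j=1}^q3^{j-q}\,\|K_{M_j}-K\|$$

tends to zero for each $\tau$, and it is bounded uniformly in $q$ and $\tau$.

*The three statements.* Fourier inversion of the second relation in (2) gives

$$\mathrm e^{-b\mu}\big|E_1^{(q)}-E_1\big|\le\frac1\pi\int d\tau\,\frac{\varepsilon_q(\tau)}{b^2+\tau^2}.$$

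Plancherel's theorem, applied to the first relation, bounds the expression in (b) by

$$\frac2\pi\int d\tau\,\frac{\varepsilon_q(\tau)^2}{b^2+\tau^2}.$$

For $0<b<1/\sigma$, the Fermi–Dirac average multiplies the Laplace transform by $\pi\sigma\beta/\sin(\pi\sigma\beta)$. Therefore

$$\|n_\sigma^{(q)}-n_\sigma\|\le\sigma\,\mathrm e^{b\mu}\int d\tau\,\frac{\varepsilon_q(\tau)}{|\sin(\pi\sigma\beta)|}.$$

All three bounds tend to zero by dominated convergence. ∎

The same argument shows that $\rho_M$ and $\mathcal E_M$ themselves converge, and it remains valid when $\lambda$ is replaced by 1.
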